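# Asymptotic Independence in Load-Sharing Networks with General Service Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equilibrium of large networks in which routing decisions use only whether servers are busy or idle. Under the sender-initiated policy of Eager, Lazowska and Zahorjan with threshold one, a job that arrives at a busy server probes up to $n$ other servers and moves to the first idle one. The classical analysis of this policy assumes that the queues are independent. We prove that this assumption is exact as the number of servers tends to infinity. The result holds for every probe limit, every load below one, every service distribution with finite mean, and every local non-idling discipline. We also extend to all such distributions the high-memory equilibrium found by Gamarnik, Tsitsiklis and Zubeldia for their token policy. The proofs use no monotonicity. They rest on a convex Lyapunov functional for the hydrodynamic equation, built from the last passage times of a dual risk process.

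## 1 Introduction

Load sharing reduces delay in a cluster by moving work from busy machines to idle ones. In a large cluster the information available for this purpose is limited, and the cheapest useful signal is a single bit that says whether a server is busy.

A standard policy of this kind was analyzed by Eager, Lazowska and Zahorjan [6] in 1986. A job that finds its server occupied probes a few others and is transferred if one of them is free. To evaluate the policy, they treated the states of different servers as independent, which reduces the network to a single queue with self-consistent arrival rates. The usual way to justify such a decomposition is to derive a mean-field limit and show that its fixed point attracts all trajectories. For exponential service times, attraction typically follows because the dynamics preserve an order.

Measured service times are often far from exponential [9], and the order argument then breaks down. An idle server receives jobs faster than a busy one, so it can overtake a server that has nearly finished its work. A unique fixed point does not by itself rule out persistent oscillations, in which many servers fill and empty together. The problem is to decide whether the decomposition remains valid for general service times.

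### 1.1 Prior Work

For exponential service, mean-field models of push and pull strategies are studied by Minnebo and Van Houdt [12]. Gamarnik, Tsitsiklis and Zubeldia [8] introduced a token policy with limited memory and proved convergence of its stationary distributions, also for exponential service.

For general service, Bramson, Lu and Prabhakar [4] formulated asymptotic independence in equilibrium as an ansatz for randomized load balancing. They proved it for routing to the least workload among $d$ samples. For routing to the shortest sampled queue they needed either a small load, or first-come-first-served (FCFS) service with a decreasing hazard rate. Shneer and Stolyar [13] treat further monotone policies that observe workloads. Foss and Stolyar [7] analyzed join-the-idle-queue at loads below $1/2$. Aghajani, Li and Ramanan [1] describe the finite-horizon limit of shortest-of-$d$ routing by integral equations for residual survival functions. Our state descriptor is the workload tail of [7], and we write its equation along characteristics as in [1].

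The closest work is by Van Houdt [14, 15]. He gives sufficient conditions for global attraction in a broad family of mean-field models, for a class of Coxian distributions that contains the hyperexponential ones. All distributions in this class have decreasing hazard rates, and the stationary conclusions are for finite buffers. He notes in [15] that the argument does not extend to all phase-type distributions. We know of no earlier proof of the decomposition of [6] that covers, for example, constant or Erlang service times at all loads.

### 1.2 Our Contributions

1. We prove global attraction for the hydrodynamic equation of a family of busy/idle policies. The service distribution needs only a finite mean, and may be lattice or have infinite variance.
2. We prove the decomposition of [6] with threshold one, in total variation, for all probe limits and all loads below one, with infinite buffers.
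3. We identify the limiting workload and waiting time distributions, both for this policy and for the token policy of [8] in its high-memory regime.

Two ingredients are classical: the duality between queues and risk processes [3], and the joint convexity of the power divergences with exponent in $(1,2]$ [5, 11]. The new ingredient is the functional (5.6). Its exponent is chosen as $1+1/n$, which makes the feedback from $n$ probes cancel exactly.

Section 2 describes the network and Section 3 the hydrodynamic equation. The main results are stated in Section 4 and proved in Section 5. Section 6 gives consequences for design, and Section 7 lists what remains open.

## 2 A Load Sharing Network

### 2.1 Model Description

There are $N$ servers of unit speed, each with an infinite buffer. Jobs arrive in a Poisson process of rate $\lambda N$. Their sizes are i.i.d. with distribution $G$, and routing does not observe them. We write $\overline G=1-G$.

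Each server uses a local non-idling discipline. This means that it works at total rate one whenever it has jobs, and divides its effort by a fixed rule that depends only on the history of its current busy period. Examples are FCFS, processor sharing, preemptive last-come-first-served, and shortest remaining processing time. We consider two routing policies.

**Probing**, with probe limit $n\ge1$ and $N>n$. A job arrives at a uniformly chosen server and stays there if that server is idle. Otherwise it probes up to $n$ distinct other servers in uniformly random order and moves to the first idle one. If all of them are busy, it stays where it arrived.

**Tokens**, with message rate $\mu>0$ and memory $c_N$, where $c_N\to\infty$ and $c_N/N\to0$. Each idle server sends its identity to a dispatcher at rate $\mu$. The identity is stored unless it is already present or the memory is full. An arriving job is sent to a uniformly chosen stored identity, which is then deleted. If the memory is empty, the job is sent to a uniformly chosen server. Stored identities always belong to idle servers, and $M^N(t)$ denotes their number.

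### 2.2 Assumptions

**Assumption I.** We have $0<\lambda<1$, and $G$ is a distribution on $(0,\infty)$ with mean one.

A policy enters the limit through a function $\varphi$. It gives the arrival rate at a busy server when a fraction $s$ of the servers is busy.

**Assumption II.** For some real $n\geq 1$, $\beta>0$ and $\alpha$,
$$\varphi(s)=\big((\alpha+\beta s)^+\big)^n\quad(s\ge0),\qquad \varphi(1)\le\lambda .$$

For probing we take $\varphi(s)=\lambda s^n$, and for tokens $\varphi(s)=(\lambda-\mu(1-s))^+$. Both satisfy Assumption II. The two assumptions are in force throughout, and we put
$$a_*=\varphi(\lambda).$$

### 2.3 The State Descriptor

Let $W_i^N(t)$ be the unfinished work at server $i$, and define
$$Z^N(t,x)=\frac1N\#\{i:W_i^N(t)>x\},\qquad S^N(t)=Z^N(t,0).$$
Thus $Z^N(t,x)$ is the fraction of servers that would still be busy at time $t+x$ if arrivals stopped at time $t$. It does not depend on the discipline.

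Under either policy, all busy servers receive jobs at a common rate $a^N(t)\le\lambda$. The remaining intensity $N(\lambda-a^NS^N)$ goes to idle servers. For probing and for tokens, respectively,
$$a^N=\lambda\prod_{j=1}^n\frac{(NS^N-j)^+}{N-j},\qquad a^N=\lambda\mathbf 1\{M^N=0\}. \tag{2.1}$$

## 3 The Hydrodynamic Equation

### 3.1 Description of the Equation

For a bounded function $z$ on $[0,\infty)$, let $\mathcal Cz(x)=\int_{[0,x]}z(x-y)\,G(dy)$. Given a measurable rate $a$ with values in $[0,\lambda]$, consider the linear equation
$$Z(t,x)=Z(0,x+t)+\int_0^t\Big[\lambda\overline G+a(s)\big(\mathcal CZ(s,\cdot)-Z(s,\cdot)\big)\Big](x+t-s)\,ds. \tag{3.1}$$

**Definition 3.1.** A solution of the *hydrodynamic equation* is a measurable function $Z:[0,\infty)^2\to[0,1]$ that satisfies (3.1) with $a(t)=\varphi(Z(t,0))$, and for which $Z(0,\cdot)$ is the tail of a probability distribution on $[0,\infty)$.

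The integrand in (3.1) is the rate at which arrivals carry workloads across a level $y$. Busy servers contribute $a\,[\mathcal CZ(y)+S\overline G(y)-Z(y)]$, where $S=Z(\cdot,0)$. Idle servers contribute $(\lambda-aS)\overline G(y)$.

### 3.2 Reduction in the Exponential Case

If $\overline G(x)=e^{-x}$, substitute $Z(t,x)=\sum_{\ell\ge1}s_\ell(t)e^{-x}x^{\ell-1}/(\ell-1)!$. Then (3.1) becomes
$$\dot s_1=\lambda-as_1-(s_1-s_2),\qquad \dot s_\ell=a(s_{\ell-1}-s_\ell)-(s_\ell-s_{\ell+1})\quad(\ell\ge2),$$
with $a=\varphi(s_1)$. For tokens this is the high-memory fluid model of [8].

### 3.3 Solutions with an Infinite Past

Let $\mathbb A$ be the set of measurable functions $a:\mathbb R\to[0,\lambda]$, modulo null sets, with the weak-$*$ topology of $L^\infty(\mathbb R)$. This space is compact and metrizable.

Given $a\in\mathbb A$, $t\in\mathbb R$ and $x\ge0$, define the risk process
$$Y(r)=x+r-\sum_{j:\,r_j\le r}\xi_j,\qquad \zeta=\inf\{r:Y(r)<0\}.$$
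Here $(r_j)$ is a Poisson process on $[0,\infty)$ with intensity $a(t-r)$, and the $\xi_j$ are independent with law $G$. The time $\zeta$ is called ruin. Write $\mathbb P_{t,x}$ for the law of $Y$, and set
$$Z[a](t,x)=\lambda\,\mathbb E_{t,x}\int_0^\zeta\overline G(Y(r))\,dr,\qquad J[a](t)=\mathbb P_{t,0}(\zeta=\infty).$$
Lemma 5.1 shows that $Z[a]$ describes solutions of (3.1) once their initial condition has been forgotten.

**Definition 3.2.** A rate $a\in\mathbb A$ is *self-consistent* if $a(t)=\varphi(Z[a](t,0))$ for almost every $t$.

Let $R_1,R_2,\dots$ be independent with density $\overline G$. For constant $a\equiv a_*$, the function $Z[a]$ equals
$$Z_*(x)=\lambda(1-a_*)\sum_{k\ge1}a_*^{k-1}\,\mathbb P(R_1+\dots+R_k>x). \tag{3.2}$$
This is immediate if $a_*=0$. If $a_*>0$, then $a_*Z[a]/\lambda$ is the ruin probability, and (3.2) is the Pollaczek–Khinchine formula [3]. Since $Z_*(0)=\lambda$, the constant $a_*$ is self-consistent.

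## 4 Main Results

### 4.1 Uniqueness and Global Attraction

**Theorem 4.1.** The only self-consistent rate is the constant $a_*$.

**Theorem 4.2.** Every solution of the hydrodynamic equation satisfies $\lim_{t\to\infty}Z(t,x)=Z_*(x)$ for all $x\ge0$.

### 4.2 Convergence of the Stationary Regime

**Theorem 4.3.** Under either policy, the $N$-server network has a unique stationary regime. In this regime, $Z^N(0,x)\to Z_*(x)$ in $L^1$ for each $x\ge0$. Moreover, for every $k$ and all $x_1,\dots,x_k\geq 0$,
$$\lim_{N\to\infty}\mathbb P\big(W_1^N>x_1,\dots,W_k^N>x_k\big)=\prod_{i=1}^kZ_*(x_i).$$

### 4.3 The Typical Queue

The *history* of a server at time $0$ is the list of arrival times and sizes of the jobs that have entered it during its current busy period. The list is empty if the server is idle. It determines the queue length and all attained and residual service times.

The *limit queue* is a single server with job size distribution $G$. Its arrival rate is $a_*$ when it is busy and
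$$a_0=\frac{\lambda(1-a_*)}{1-\lambda}$$
when it is idle.

**Theorem 4.4.** Under probing, for every $k$, the joint stationary law of the histories of servers $1,\dots,k$ converges in total variation to that of $k$ independent stationary limit queues, with $a_*=\lambda^{n+1}$. In particular, under processor sharing or preemptive last-come-first-served, the stationary queue length $X_1^N$ satisfies
$$\lim_{N\to\infty}\mathbb P(X_1^N\ge\ell)=\lambda^{1+(n+1)(\ell-1)},\qquad \ell\ge1,$$
whatever the distribution $G$.

### 4.4 Convergence of Waiting Times

**Theorem 4.5.** Under either policy with FCFS service, the stationary waiting time $V^N$ satisfies $\mathbb P(V^N>x)\to a_*Z_*(x)/\lambda$ for all $x\ge0$. If $G$ has a finite second moment $m_2$, then
$$\lim_{N\to\infty}\mathbb E V^N=\frac{a_*m_2}{2(1-a_*)} .$$

## 5 Proofs of Main Theorems

We use the following standard facts [2]. In the M/G/1 queue with arrival rate $\rho<1$ and mean service time one, the busy period has mean $1/(1-\rho)$. The stationary workload vanishes with probability $1-\rho$, and has the law of the all-time supremum of arrived work minus elapsed time. A regenerative process whose cycle length has a density and a finite mean converges in total variation to its stationary version.

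### 5.1 The Risk Process

Let $\check Y$ be the risk process started from $0$ with constant intensity $\lambda$, and let $H=\sup_r(-\check Y(r))$. Then $\check Y(r)\to\infty$ almost surely, $H$ is finite, and $\mathbb P(H=0)=1-\lambda$. By thinning, we can couple any $Y$ with $\check Y$ so that the increments of $Y$ dominate those of $\check Y$. Define
$$\kappa(x)=\frac{\lambda}{1-\lambda}\int_0^\infty\overline G(y)\,\mathbb P(H\ge x-y)\,dy .$$
This function is bounded and decreases to $0$.

Jump times have densities. Hence, for each fixed level, almost surely no jump of $Y$ starts or ends at that level. We use this without further comment.

**Lemma 5.1.** Let $a\in\mathbb A$.

(a) We have $J[a]\ge1-\lambda$ and $Z[a](t,x)\le\kappa(x)$.

(b) Let $z:[0,\infty)\to[0,1]$ be nonincreasing. Equation (3.1), started from $z$ at time $t-T$, has a unique bounded solution $Z$ on $[t-T,t]\times[0,\infty)$. It satisfies
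$$\sup_x|Z(t,x)-Z[a](t,x)|\le\mathbb E\,(z+\kappa)\big(\check Y(T)^+\big).$$

(c) The maps $(a,t)\mapsto J[a](t)$ and, for each $x$, $(a,t)\mapsto Z[a](t,x)$ are continuous.

*Proof.* (a) The first bound follows from the coupling. The process visits a level $y$ with probability at most $\mathbb P(H\ge x-y)$, and each visit is the last with conditional probability at least $1-\lambda$. Since $Y$ has slope one between jumps,
$$\int_0^\zeta\overline G(Y(r))\,dr=\int_0^\infty\overline G(y)\,\#\{r<\zeta:Y(r)=y\}\,dy. \tag{5.1}$$
Taking expectations gives the second bound.

(b) Uniqueness follows by iterating (3.1). To see existence, shift time so that the initial time is $0$. By variation of constants along the lines $x+t=\text{const}$, equation (3.1) is equivalent to
$$Z(t,x)=e^{-\int_0^ta}z(x+t)+\int_0^te^{-\int_s^ta}\big[\lambda\overline G+a(s)\,\mathcal CZ(s,\cdot)\big](x+t-s)\,ds .$$
Conditioning on the first jump of $Y$ shows that the solution, at time $T$ after its start, is
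$$Z(t,x)=\lambda\,\mathbb E_{t,x}\int_0^{\zeta\wedge T}\overline G(Y(r))\,dr+\mathbb E_{t,x}\big[z(Y(T));\zeta>T\big]. \tag{5.2}$$
By the Markov property, $Z[a]$ satisfies (5.2) with $Z[a](t-T,\cdot)$ in place of $z$. On $\{\zeta>T\}$ we have $Y(T)\ge\check Y(T)^+$. Subtracting the two formulas and using (a) gives the bound.

(c) The first term in (5.2) approximates $Z[a]$ within $\mathbb E\kappa(\check Y(T)^+)$. Likewise, $\mathbb P_{t,0}(\zeta>T)$ approximates $J[a]$ within $\mathbb P(\inf_{r\ge T}\check Y(r)<0)$. Both errors vanish as $T\to\infty$, uniformly in $(a,t)$.

Each of the two approximations has the form
$$e^{-\int_0^Ta(t-r)dr}\sum_{k\ge0}\int_{0<r_1<\dots<r_k<T}h_k(r_1,\dots,r_k)\prod_{j=1}^ka(t-r_j)\,dr,$$
where the $h_k$ are uniformly bounded and do not depend on $(a,t)$. The map $(a,t)\mapsto a(t-\cdot)$ is weak-$*$ continuous. So are its tensor powers, since sums of product functions are dense in $L^1([0,T]^k)$. The series converges uniformly, which proves (c). ∎

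We next construct a semigroup that acts on functions of time. Fix $a\in\mathbb A$ and write $J=J[a]$. For a bounded Borel function $g$ on $\mathbb R$ and $y\ge0$, set
$$K_yg(t)=\mathbb E_{t,0}\sum_{r<\zeta:\,Y(r)=y}g(t-r),\qquad T_yg=\frac{K_y(Jg)}{J}.$$

**Lemma 5.2.** The family $(T_y)_{y\ge0}$ is a semigroup of Markov kernels. If $g$ is bounded and continuous, then $y\mapsto T_yg(t)$ is right-continuous. The functions
$$u=\frac1J,\qquad f=\frac aJ,\qquad v=\int_0^\infty\overline G(y)\,T_yu\,dy$$
satisfy
$$Z[a](\cdot,0)=\frac{\lambda v}{u},\qquad u-1=\int_0^\infty\overline G(y)\,T_yf\,dy. \tag{5.3}$$

*Proof.* The process $Y$ moves upward continuously. So each visit to $y+z$ before ruin is preceded by a last visit to $y$, after which the path stays above $y$. Applying the strong Markov property at the successive visits to $y$ gives $K_{y+z}=K_yK_z$. Also $K_0$ is the identity. Hence $(T_y)$ is a semigroup.

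Given a visit to $y$ at time $r$, the probability of never again falling below $y$ is $J(t-r)$. Therefore
$$T_yg(t)=\mathbb E_{t,0}\big[g(t-\sigma_y)\mid\zeta=\infty\big],\qquad \sigma_y=\sup\{r:Y(r)\le y\}.$$
Thus $T_y$ is a Markov kernel. The map $y\mapsto\sigma_y$ is right-continuous, which gives the second assertion.

By (5.1), $Z[a](\cdot,0)=\lambda\int\overline G(y)K_y1\,dy$. Ruin occurs at rate $a(t-r)\overline G(Y(r))$, so in the same way $1-J=\int\overline G(y)K_ya\,dy$. Finally, $K_y1=JT_yu$ and $K_ya=JT_yf$. These identities give (5.3). ∎

### 5.2 Proof of Theorem 4.1

Let $a$ be self-consistent, and put $S=Z[a](\cdot,0)$. By Lemma 5.1(c), we may take the continuous version $a=\varphi(S)$. Then $u$ and $f$ are bounded and continuous, with $u\ge1$ and $f\ge0$. Set
$$p=1+\frac1n,\qquad q=\alpha+\beta\lambda,\qquad \gamma=\frac{p-1}{\beta\lambda},\qquad u_*=\frac1{1-a_*}.$$
Since $(q^+)^n=a_*<1$, we have $q<1$. The choice of $p$ turns self-consistency into the relation
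$$f^{p-1}=u^{p-1}(\alpha+\beta S)^+. \tag{5.4}$$

**Step 1: the functional.** For $x,y\ge0$, define
$$\Theta(x,y)=\frac{x^p-y^p}{p}-y^{p-1}(x-y).$$
For $x,y>0$, Taylor's formula gives
$$\Theta(x,y)=(p-1)\int_0^1(1-\tau)\frac{(x-y)^2}{(\tau x+(1-\tau)y)^{2-p}}\,d\tau. \tag{5.5}$$
The map $(d,w)\mapsto d^2/w$ is convex and nonincreasing in $w>0$, and $w\mapsto w^{2-p}$ is concave. Hence $\Theta$ is jointly convex, and by continuity this holds on all of $[0,\infty)^2$. On each bounded set there are positive constants with $c(x-y)^2\le\Theta(x,y)\le C|x-y|$.

For $w\ge1$, let
$$\psi(w)=\int_{u_*}^w\big[(z-1)^{p-1}-qz^{p-1}\big]\,dz.$$
The integrand is increasing because $q<1$ and $p\le2$. If $q>0$, it vanishes at $u_*$. If $q\le0$, it is nonnegative and $u_*=1$. In both cases $\psi$ is convex and nonnegative, and $\psi(u_*)=0$.

Define the bounded nonnegative function
$$L=\int_0^\infty\overline G(y)\Big[\Theta(T_yu,u)+\gamma\,\Theta(T_yf,u-1)\Big]dy+\gamma\,\psi(u). \tag{5.6}$$
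We will show that $L\equiv0$.

**Step 2: a derivative along the semigroup.** Fix $t$, and write $U(y)=T_yu(t)$, $F(y)=T_yf(t)$ and $V(y)=T_yv(t)$. By Lemma 5.2,
$$V(h)=\int_0^\infty\overline G(y)U(h+y)\,dy,\qquad U(h)-1=\int_0^\infty\overline G(y)F(h+y)\,dy. \tag{5.7}$$
Jensen's inequality for the kernel $T_h$ gives $T_hL(t)\ge\ell_t(h)$, where
$$\ell_t(h)=\int_0^\infty\overline G(y)\Big[\Theta\big(U(h+y),U(h)\big)+\gamma\,\Theta\big(F(h+y),U(h)-1\big)\Big]dy+\gamma\,\psi(U(h)).$$
Note that $\ell_t(0)=L(t)$. Using (5.7) and $\int\overline G=1$, we can expand this as
$$\begin{aligned}\ell_t(h)={}&\frac1p\int_0^\infty\overline G(y)\big[U(h+y)^p+\gamma F(h+y)^p\big]dy+\frac{p-1}{p}U(h)^p\\&-V(h)U(h)^{p-1}-\frac\gamma p\,(U(h)-1)^p+\gamma\,\psi(U(h)).\end{aligned}$$

For a bounded right-continuous function $g$, write $\langle g\rangle=\int g\,dG$. The map
$$h\mapsto\int_0^\infty\overline G(y)g(h+y)\,dy=\int G(dz)\int_h^{h+z}g(y)\,dy$$
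is Lipschitz with constant $2\|g\|_\infty$. Its right derivative at $h$ is $\langle g(h+\cdot)\rangle-g(h)$. It follows that $\ell_t$ is Lipschitz, uniformly in $t$. It also follows that, with
$$w=\int T_zf\,G(dz)-f,$$
we have $V'(0)=\langle U\rangle-u(t)$, $U'(0)=w(t)$, and
$$T_yu-u=\int_0^yT_zw\,dz. \tag{5.8}$$

Now differentiate $\ell_t$ from the right at zero. The terms containing $(u-1)^{p-1}$ cancel. With $u,v,f,w,S$ evaluated at $t$, what remains is
$$\ell_t'(0)=\langle\Theta(U,u)\rangle+\gamma\langle\Theta(F,f)\rangle+w\Big[\gamma f^{p-1}-\gamma qu^{p-1}-(p-1)u^{p-2}(v-u)\Big].$$
By (5.3) and the definition of $\gamma$,
$$(p-1)u^{p-2}(v-u)=\gamma\beta u^{p-1}(S-\lambda).$$
So by (5.4) the square bracket equals
$$\gamma u^{p-1}\big[(\alpha+\beta S)^+-(\alpha+\beta S)\big].$$
This quantity is nonnegative, and it vanishes unless $f(t)=0$. When $f(t)=0$, we have $w(t)=\langle F\rangle\ge0$. Hence, for a constant $c_1>0$ independent of $t$,
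$$D(t):=\ell_t'(0)\ge\gamma\langle\Theta(F,f)\rangle\ge c_1w(t)^2. \tag{5.9}$$

**Step 3: integration.** Put $D_h(t)=(\ell_t(h)-\ell_t(0))/h$. These functions are uniformly bounded, converge pointwise to $D$ as $h\downarrow 0$, and satisfy $T_hL-L\ge hD_h$. Apply $T_y$ to this inequality and integrate over $y\in[0,X]$ to get
$$\frac1h\int_X^{X+h}T_yL(t)\,dy\ge\frac1h\int_0^hT_yL(t)\,dy+\int_0^XT_yD_h(t)\,dy.$$
In the first term on the right, $T_yL(t)\ge\ell_t(y)\ge L(t)-Cy$. Let $h\downarrow0$, using Lebesgue's differentiation theorem on the left and dominated convergence on the right. By (5.9), for each $t$ and almost every $X$,
$$T_XL(t)\ge L(t)+c_1\int_0^XT_y(w^2)(t)\,dy. \tag{5.10}$$

**Step 4: the functional vanishes.** Fix $t$. Call a bounded Borel function $g$ *negligible* if
$$\lim_{X\to\infty}\frac1X\int_0^XT_y|g|(t)\,dy=0.$$
Negligible functions form a vector space that is preserved by every $T_z$. A function dominated in absolute value by a negligible one is negligible. By dominated convergence, so is the integral of a uniformly bounded family of negligible functions against a finite measure.

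Since $L$ is bounded, (5.10) and the Cauchy–Schwarz inequality show that $w$ is negligible. By (5.8), so is $T_yu-u$ for each $y$, and hence so is $v-u$. Next,
$$S-\lambda=\frac{\lambda(v-u)}{u},\qquad f-a_*u=u\big(\varphi(S)-\varphi(\lambda)\big),$$
and $\varphi$ is locally Lipschitz. Thus $f-a_*u$ is negligible. By (5.3),
$$(1-a_*)(u-u_*)=\int_0^\infty\overline G(y)\,T_y(f-a_*u)\,dy+a_*(v-u),$$
so $u-u_*$ is negligible. Because $a_*u_*=u_*-1$, the function $f-(u_*-1)$ is negligible too.

The bound $\Theta(x,y)\le C|x-y|$ and the Lipschitz continuity of $\psi$ now show that $L$ is negligible. But (5.10) gives $T_XL(t)\ge L(t)$ for almost every $X$. Therefore $L(t)=0$.

By (5.6), $T_yu(t)=u(t)$ for $\overline G(y)\,dy$-almost every $y$. Hence $v(t)=u(t)$, so $S(t)=\lambda$ and $a(t)=a_*$. Since $t$ was arbitrary, the theorem follows. ∎

### 5.3 Proof of Theorem 4.2

Let $a(t)=\varphi(Z(t,0))$ for $t\ge0$, and $a(t)=0$ for $t<0$. Lemma 5.1(b) with $T=t$ gives
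$$\lim_{t\to\infty}\sup_x|Z(t,x)-Z[a](t,x)|=0.$$
Any sequence $t_k\to\infty$ has a subsequence along which $a(t_k+\cdot)$ converges to some $b\in\mathbb A$. By Lemma 5.1(c), along this subsequence $Z(t_k+t,x)\to Z[b](t,x)$ for all $t$ and $x$. Thus $a(t_k+\cdot)$ converges boundedly and pointwise to $\varphi(Z[b](\cdot,0))$, and $b$ is self-consistent. Theorem 4.1 gives $b\equiv a_*$, so $Z(t_k,x)\to Z_*(x)$. ∎

### 5.4 The Stationary Network

Put $\Pi(x)=\mathbb P(H>x)/(1-\lambda)$.

**Lemma 5.3.** Under either policy the network has a unique stationary regime. It is exchangeable and satisfies $\mathbb EZ^N(0,x)\le\Pi(x)$.

*Proof.* Give each arrival a uniformly chosen server, so that each server has its own Poisson stream of rate $\lambda$. While a server is busy, it accepts jobs only from this stream. During each of its busy periods, its workload is therefore dominated by that of an M/G/1 busy period with arrival rate $\lambda$ and the same initial work.

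Let $\widehat W(s)$ be the workload in such a busy period begun by one job, set to zero after the period ends. New busy periods start at total rate at most $\lambda N$, and the initial ones end almost surely. So from every initial distribution,
$$\limsup_{t\to\infty}\mathbb EZ^N(t,x)\le\lambda\int_0^\infty\mathbb P(\widehat W(s)>x)\,ds=\Pi(x). \tag{5.11}$$
The equality is the regenerative formula for the stationary M/G/1 workload, whose busy periods start at rate $\lambda(1-\lambda)$.

Let $o$ be the state with no jobs and no tokens, and choose $x$ with $N\Pi(x)<1/2$. From any state with all workloads at most $x$, the network is in state $o$ after a fixed time with probability bounded below. For probing it suffices that no job arrives. For tokens it suffices that no message is sent, that the stored tokens are used within unit time by jobs of bounded size, and that no other job arrives.

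By (5.11), $\liminf_{t\to\infty}\mathbb P(\text{state at }t\text{ is }o)$ has a positive lower bound that is independent of the initial state. The holding time in $o$ is exponential. It follows that $o$ is reached almost surely and has finite mean return time. This gives existence and uniqueness. Exchangeability follows from uniqueness, and the bound follows from (5.11). ∎

From now on the network is stationary on the whole time axis. The rate $a^N$ is then a random element of $\mathbb A$.

**Lemma 5.4.** As $N\to\infty$, $\ \sup_{t,x}\mathbb E\big|Z^N(t,x)-Z[a^N](t,x)\big|\to0$.

*Proof.* Fix $t\geq 0$ and $x\ge0$. For $s\in[0,t]$, the count $NZ^N(s,x+t-s)$ changes only when an arrival carries a workload across the level $x+t-s$. As computed in Section 3.1, its intensity is $N$ times the integrand in (3.1), with $Z^N$ and $a^N$ in place of $Z$ and $a$. This intensity is at most $\lambda N$. Hence $Z^N$ satisfies (3.1) with rate $a^N$, up to a martingale error whose second moment is at most $\lambda t/N$.

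Let $\widetilde Z$ solve (3.1) exactly, with the same random rate $a^N$ and initial condition $Z^N(0,\cdot)$. Since $a^N\le\lambda$, Gronwall's inequality gives
$$\sup_x\mathbb E|Z^N(T,x)-\widetilde Z(T,x)|\le e^{2\lambda T}\sqrt{\lambda T/N}.$$
Apply Lemma 5.1(b) to each realization of the network and average, using Lemma 5.3. This yields
$$\sup_x\mathbb E|\widetilde Z(T,x)-Z[a^N](T,x)|\le\mathbb E\,(\Pi+\kappa)\big(\check Y(T)^+\big).$$
By stationarity, the sum of the two bounds applies at every time $t$. Let $N\to\infty$ and then $T\to\infty$. ∎

### 5.5 Routing Rates

This subsection identifies the function $\varphi$ for each policy.

**Lemma 5.5.** Under either policy, $a^N\to a_*$ in probability in $\mathbb A$.

*Proof.* By compactness and Theorem 4.1, it is enough to show that every limit in distribution of $a^N$ is almost surely self-consistent.

*Probing.* By (2.1), $|a^N-\varphi(S^N)|\le n^2/(N-n)$. Lemma 5.4 then shows that, for $s<t$, the functional
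$$a\mapsto\int_s^t\big[a(r)-\varphi(Z[a](r,0))\big]dr$$
tends to zero in $L^1$ when evaluated at $a^N$. It is bounded and continuous by Lemma 5.1. Under any limit law it therefore vanishes almost surely, for all rational $s<t$ simultaneously.

*Tokens.* Put
$$e^N=\mathbf 1\{M^N=c_N\},\qquad g^N=M^N/c_N,\qquad \theta^N=\mu(1-S^N).$$
The count $M^N$ increases at rate $(N\theta^N-\mu M^N)(1-e^N)$ and decreases at rate $N(\lambda-a^N)$.

Apply Dynkin's formula to $M^N/N$ and to $(M^N)^2/(2c_NN)$. Both processes tend to zero uniformly. They make jumps of size $O(1/N)$ at rate $O(N)$, so their martingale parts tend to zero in $L^2$. Using $g^Ne^N=e^N$ and $g^Na^N=0$, we obtain, in $L^1$ and for all $s<t$,
$$\int_s^t\big[\theta^N(1-e^N)-\lambda+a^N\big]dr\to0,\qquad \int_s^t\big[\theta^N(g^N-e^N)-\lambda g^N\big]dr\to0.$$
By Lemma 5.4 we may replace $\theta^N$ by $\mu(1-Z[a^N](\cdot,0))$. The integrals then become continuous functionals of $(a^N,e^N,g^N)$ for the product weak-$*$ topology.

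Let $(a,e,g)$ be a joint limit in distribution, and put $\theta=\mu(1-Z[a](\cdot,0))$. We have $0\le e,g\le1$. Lemma 5.4 and $S^N\le1$ give $\theta\ge0$. Almost everywhere,
$$a=\lambda-\theta+\theta e,\qquad \theta e=(\theta-\lambda)g.$$
Where $\theta\le\lambda$, the second identity forces $\theta e=0$, so $a=\lambda-\theta$. Where $\theta>\lambda$, we get $a=(\lambda-\theta)(1-g)\le0$, so $a=0$. Thus $a=(\lambda-\theta)^+$, which is self-consistency. ∎

### 5.6 Proofs of Theorems 4.3–4.5

*Proof of Theorem 4.3.* Existence and uniqueness are in Lemma 5.3. Lemmas 5.5 and 5.1 give $Z[a^N](0,x)\to Z_*(x)$ in $L^1$, and Lemma 5.4 transfers this convergence to $Z^N(0,x)$. By exchangeability, the joint probability in the theorem differs from $\mathbb E\prod_iZ^N(0,x_i)$ by at most $k^2/N$. ∎

*Proof of Theorem 4.4.* By symmetry, each idle server receives jobs at the rate
$$a_0^N=\frac{\lambda-a^NS^N}{1-S^N}.$$
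Set $a_0^N=a_0$ when no server is idle. These rates are uniformly bounded, since a job can enter only one of its $n+1$ sampled servers. Theorem 4.3 gives $S^N(0)\to\lambda$, so
$$\delta_N:=\mathbb E\big(|a^N(0)-a_*|+|a_0^N(0)-a_0|\big)\to0.$$

At time $-T$, start $k$ limit queues from the states of servers $1,\dots,k$, and let them evolve independently given those states. Couple each limit queue to its server by giving both the same jobs at the smaller of their two arrival rates. The probability that some pair disagrees by time $0$ is at most $kT\delta_N$.

The limit queue regenerates when it empties. A cycle consists of an exponential idle period followed by an M/G/1 busy period with arrival rate $a_*$, so its length has a density and a finite mean. The first emptying time is finite and stochastically increasing in the initial workload. By Lemma 5.3 the initial workloads are tight uniformly in $N$ and $T$. Hence, as $T\to\infty$, the joint law of the $k$ limit histories converges in total variation to the stationary product law, uniformly in $N$. Let $N\to\infty$ first and then $T\to\infty$.

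The stationary limit queue is busy with probability $a_0/(a_0+1-a_*)=\lambda$. Given that it is busy, it has the law of the stationary M/G/1 queue with arrival rate $a_*$, conditioned to be busy. Under the two named disciplines, that M/G/1 queue has at least $\ell$ jobs with probability $a_*^\ell$, for every $G$ [10]. The limit is therefore $\lambda a_*^{\ell-1}$. ∎

*Proof of Theorem 4.5.* Poisson arrivals see time averages, so
$$\mathbb P(V^N>x)=\lambda^{-1}\,\mathbb E\big[a^N(0)Z^N(0,x)\big].$$
By stationarity and Lemma 5.5, $\mathbb Ea^N(0)=\mathbb E\int_0^1a^N\to a_*$. Together with Theorem 4.3, this proves the first assertion.

The probabilities above are bounded by $\Pi(x)$, which is integrable when $m_2<\infty$. By (3.2), $\int_0^\infty Z_*=\lambda m_2/(2(1-a_*))$. Dominated convergence proves the second assertion. ∎

## 6 Engineering Insights

**The probe limit.** With $n$ probes and FCFS service, the limiting waiting time is that of an M/G/1 queue at load $\lambda^{n+1}$. For $m_2<\infty$, its mean is smaller than under random routing by the factor
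$$\frac{1-\lambda^{n+1}}{\lambda^n(1-\lambda)}.$$
This factor does not depend on $G$, and it tends to $n+1$ as $\lambda\uparrow1$.

**The message budget.** For tokens, the limiting probability of waiting is $a_*=(\lambda-\mu(1-\lambda))^+$. It vanishes exactly when $\mu\ge\lambda/(1-\lambda)$. The threshold found in [8] for exponential service, which amounts to one message per job, is therefore the same for every service distribution with finite mean.

## 7 Discussion and Future Work

We have shown that the threshold-one decomposition of [6] is asymptotically exact with no restriction on the probe limit, the subcritical load or the shape of the service distribution. Theorem 4.1 also excludes persistent oscillations of the hydrodynamic equation, including for constant service times.

The proof needs two structural properties: all busy servers receive jobs at the same rate, and a suitable power of that rate is affine in the busy fraction wherever the rate is positive. It does not cover thresholds above one, the rate-based stealing and sharing model of [15], or the fixed-memory regime of [8]. It also gives no rate of convergence. The constants in (5.9) are explicit, so quantitative bounds under moment assumptions may be within reach.
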